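\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\var}{var}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\SL}{\mathcal{SL}}
\newcommand{\R}{\mathrel{\mathrm R}}

\title[Identities in intervals of semigroup varieties]
{Identities and quasiidentities\\ in intervals of the lattice\\ of semigroup varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\U\subseteq\V$ be semigroup varieties, where $\U$ is permutative and $\V$ is permutative or of infinite degree. We prove that the interval $[\U,\V]$ either contains every finite lattice or satisfies a non-trivial identity, and we give a criterion for each alternative. This extends a theorem of Shaprynski\v{\i}, in which $\U$ is the variety of commutative semigroups. If $\V$ is permutative, has infinite degree or has completely regular power, then its whole subvariety lattice satisfies a non-trivial identity exactly when $\V$ contains neither $\var\{x^2=xyx=0\}$ nor $\var\{xy=yx,\ x^4=0\}$. An example shows that this description does not extend to all varieties.
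\end{abstract}

\maketitle

\section{Introduction and summary}\label{intr}

Every semigroup variety is either periodic or \emph{overcommutative}, the latter meaning that it contains the variety $\mathcal{COM}$ of commutative semigroups. We write $\mathrm L(\V)$ for the subvariety lattice of $\V$ and $[\U,\V]$ for the lattice of varieties between $\U$ and $\V$. A lattice is \emph{finitely universal} if every finite lattice embeds into it, and a variety $\V$ is called so if $\mathrm L(\V)$ is. The basic examples are $\mathcal{COM}$ \cite{BN,PT} and
$$\mathcal H=\var\{x^2=xyx=0\},$$
see \cite{Volkov89}. At the other extreme, $\mathrm L(\V)$ is modular if $\V$ is completely regular \cite{Pastijn,PR} or consists of semigroups with completely regular square (\cite{VE}; a gap in the proof and its repair are reported in \cite{EV}). Further results are surveyed in \cite[Sections~11 and~12]{SVV}.

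The closest predecessor of this article is \cite{Sh}. There Shaprynski\v{\i} proved that $[\mathcal{COM},\V]$ satisfies a non-trivial identity if and only if it satisfies a non-trivial quasiidentity, and that it then has the same quasiidentities as some finite lattice. He also showed that this happens precisely when $\V$ is permutative and omits four explicitly given varieties. His proof rests on Volkov's subdirect decomposition \cite{Volkov94}, which is available only above $\mathcal{COM}$. Here we replace $\mathcal{COM}$ by an arbitrary permutative variety, periodic or not. In particular, the lower end of the interval may be the trivial variety.

Some definitions are needed. A variety is \emph{permutative} if it satisfies $x_1\dots x_n=x_{g(1)}\dots x_{g(n)}$ for a non-trivial permutation $g$. It has \emph{finite degree} if it satisfies $x_1\dots x_n=v$ for some $n$ and some word $v$ of length greater than $n$, and \emph{infinite degree} otherwise. (Finite degree is equivalent to bounded nilpotency of the nil-semigroups of the variety \cite{SS}.) It has \emph{completely regular power} if it satisfies
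\begin{equation}\label{crp}
x_1\dots x_k=(x_1\dots x_k)^{p+1}
\end{equation}
for some $k,p\ge1$. The variety of semilattices is denoted by $\SL$.

For words $u,v$ we write $u\preceq_\V v$ if $\V$ satisfies $v=a\varphi(u)b$ for some substitution $\varphi$ and some possibly empty words $a,b$. This is a quasiorder. The \emph{width} of a pair $\U\subseteq\V$ is the supremum of the sizes of the sets of words that are pairwise equal in $\U\vee\SL$ and pairwise incomparable under $\preceq_{\V\vee\SL}$.

Our first result is

\begin{theorem}\label{intervals}
Let $\U\subseteq\V$ be semigroup varieties. Suppose that $\U$ is permutative and that $\V$ is permutative or has infinite degree. Then the following are equivalent:
\begin{itemize}
\item[$a)$] $[\U,\V]$ satisfies a non-trivial lattice identity;
\item[$b)$] $[\U,\V]$ satisfies a non-trivial lattice quasiidentity;
\item[$c)$] $[\U,\V]$ is not finitely universal;
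\item[$d)$] $\V$ is permutative and the pair $\U\subseteq\V$ has finite width.
\end{itemize}
If $\U$ is overcommutative, these conditions are also equivalent to:
\begin{itemize}
\item[$e)$] $[\U,\V]$ has the same identities as some finite lattice;
\item[$f)$] $[\U,\V]$ has the same quasiidentities as some finite lattice.
\end{itemize}
\end{theorem}

Overcommutative varieties have infinite degree, so the case $\U=\mathcal{COM}$ gives the lattice-theoretic equivalences of \cite{Sh}. In that case the list of four varieties in \cite{Sh} is an explicit form of $d)$. We find an explicit form of $d)$ when $\U$ is trivial, and we also treat a large class of varieties of finite degree. Put
$$\mathcal K=\var\{xy=yx,\ x^4=0\}.$$

\begin{theorem}\label{whole}
Suppose that a semigroup variety $\V$ is permutative, or has infinite degree, or has completely regular power. Then the following are equivalent:
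\begin{itemize}
\item[$a)$] $\mathrm L(\V)$ satisfies a non-trivial lattice identity;
\item[$b)$] $\mathrm L(\V)$ satisfies a non-trivial lattice quasiidentity;
\item[$c)$] $\V$ is not finitely universal;
\item[$d)$] $\V$ contains neither $\mathcal H$ nor $\mathcal K$.
\end{itemize}
\end{theorem}

Nilpotent varieties are permutative, so the theorem covers all nil-varieties. It also yields

\begin{corollary}
The variety $\mathcal K$ is a minimal finitely universal variety, and it is contained in every finitely universal permutative variety.\qed
\end{corollary}

In particular, $\mathcal{COM}$ is not a minimal finitely universal variety, although it is listed as one in \cite[Section~4]{GLV}.

One would like Theorem~\ref{whole} to hold for every variety. It does not, even for locally finite varieties without non-trivial groups.

\begin{theorem}\label{example}
The variety $\mathcal B=\var\{x_1x_2x_3x_4y=x_1x_2x_3x_4y^2\}$ is finitely universal and contains neither $\mathcal H$ nor $\mathcal K$.
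\end{theorem}

Sections~\ref{lat} and~\ref{prel} collect auxiliary facts about lattices and about semigroup identities. The three theorems are proved in Sections~\ref{proof1}, \ref{proof2} and~\ref{proof3}.

\section{Preliminaries on lattices}\label{lat}

Let $\Pi_n$ be the partition lattice of $\{1,\dots,n\}$. Every finite lattice embeds into some $\Pi_n$ \cite{PT}, and every non-trivial lattice quasiidentity fails in some finite lattice \cite{BG}. Hence a lattice that contains all $\Pi_n$ is finitely universal and satisfies no non-trivial quasiidentity.

Call a class of lattices \emph{tame} if its members satisfy a common non-trivial identity. Every finite lattice satisfies such an identity \cite{Gratzer}, so a class of lattices of bounded size is tame. Tameness is preserved on closing a class under sublattices and direct products.

\begin{lemma}\label{chains}
Let $\mathbf C$ be a class of lattices and $h$ a positive integer. Suppose that each lattice in $\mathbf C$ is equipped with $h$ meet-preserving maps into chains. If the class of all intervals on which these $h$ maps are constant is tame, then $\mathbf C$ is tame.
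\end{lemma}

\begin{proof}
By induction it is enough to treat $h=1$. Let $\varepsilon$ be a non-trivial identity of the intervals in question, and let $f$ be the map given on $L\in\mathbf C$. For $x,y\in L$ the value $f(x\wedge y)$ equals $f(x)$ or $f(y)$. Therefore
\begin{equation}\label{sentence}
\text{for all $x,y$, one of $[x\wedge y,x]$ and $[x\wedge y,y]$ satisfies $\varepsilon$.}
\end{equation}
The elements of $[x\wedge y,x]$ are the values of $(z\vee(x\wedge y))\wedge x$, so \eqref{sentence} is a positive universal sentence. It is thus preserved by ultraproducts, sublattices and homomorphic images. By J\'onsson's Lemma \cite{Jonsson}, it holds in every subdirectly irreducible member of the variety generated by $\mathbf C$.

Choose $n\ge2$ such that $\varepsilon$ fails in $\Pi_n$. The lattice $\Pi_{2n}$ is simple, and it has elements $x,y$ with $x\wedge y=0$ and $[0,x]\cong[0,y]\cong\Pi_n$. So $\Pi_{2n}$ lies outside the variety generated by $\mathbf C$.
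\end{proof}

The \emph{Young subgroup} of a partition of a finite set consists of the permutations that preserve each block.

\begin{lemma}\label{young}
Let a permutation group $G$ on a finite set $Y$ contain a Young subgroup $Q$ with at most $r$ blocks. Let $G$ act on a set $\Omega$ with at most $d$ orbits, each containing a point fixed by $Q$. Then the number of $G$-invariant equivalences on $\Omega$ is bounded in terms of $r$ and $d$.
\end{lemma}

\begin{proof}
Let $Q\le H\le G$. The transpositions in $H$ generate a Young subgroup $H^\circ$ whose blocks are unions of blocks of $Q$. For the normalizers in the symmetric group on $Y$ we have $H^\circ\le H\le N(H)\le N(H^\circ)$ and $|N(H^\circ):H^\circ|\le r!$. Hence the number of possible $H$ is bounded in terms of $r$, and $|N(H):H|\le r!$.

Choose a $Q$-fixed point $\omega_i$ in each orbit. Given an invariant equivalence $\rho$, let $H_i\ge Q$ be the stabilizer of the class of $\omega_i$. The equivalence $\rho$ is determined by the sets $\{g\in G\mid\omega_i\mathrel\rho g\omega_j\}$. Such a set is either empty or a coset $gH_j$ with $gH_jg^{-1}=H_i$, and for given $H_i,H_j$ there are at most $r!$ such cosets.
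\end{proof}

We shall also use two evident facts about equivalences.

(E1) Suppose that all members of a lattice of equivalences are contained in an equivalence $\beta$. Then restriction to a $\beta$-class is a lattice homomorphism, and these homomorphisms give a subdirect decomposition of the lattice.

(E2) Let $\theta_\pi$, $\pi\in\Pi_n$, be equivalences on a set. Suppose that the set splits into parts that are unions of $\theta_\pi$-classes for all $\pi$. Suppose also that on each part $\theta_\pi$ either does not depend on $\pi$ or is the inverse image of $\pi$ under a fixed map onto $\{1,\dots,n\}$. If the second possibility occurs, then $\pi\mapsto\theta_\pi$ is a lattice embedding.

\section{Preliminaries on semigroup identities}\label{prel}

Let $F$ be the free semigroup over a countably infinite alphabet $X$, and let $\equiv$ denote equality in $F$. We write $\ell(w)$ for the length of a word $w$, $c(w)$ for its set of letters (its \emph{content}), and $\ell_x(w)$ for the \emph{multiplicity} of a letter $x$ in $w$. A word is \emph{linear} if it has no repeated letters. An identity is \emph{balanced} if each letter has the same multiplicity on both sides. Overcommutative varieties satisfy only balanced identities.

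A \emph{translation} is a map $f\colon w\mapsto a\varphi(w)b$, where $\varphi$ is an endomorphism of $F$ and $a,b$ are possibly empty words. By a \emph{congruence} we always mean a fully invariant congruence on $F$, that is, an equivalence stable under all translations. The congruence of a variety $\V$ is denoted by $\theta_\V$. The interval $[\U,\V]$ is dual to $[\theta_\V,\theta_\U]$. All lattice properties in our theorems are self-dual, so we may work with congruences.

The translation $f$ \emph{renames} $w$ if $a,b$ are empty and $\varphi$ maps $c(w)$ injectively into $X$. For a given $f$, this depends only on $c(w)$. If $f$ does not rename $w$, then $f(w)$ is longer than $w$, or has the same length and fewer letters. Consequently, if a composition $gf$ renames $w$, then so does $f$.

The inclusion $\SL\subseteq\V$ means that $\theta_\V$ preserves content. The variety $\SL$ is an atom and a neutral element of the lattice of semigroup varieties \cite{Volkov05}. Thus it generates a distributive sublattice with any two varieties, and $\mathcal W\mapsto(\mathcal W\vee\SL,\mathcal W\wedge\SL)$ is a lattice embedding.

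\begin{lemma}\label{SL}
The lattice $L=[\U\vee\SL,\V\vee\SL]$ embeds into $[\U,\V]$, and $[\U,\V]$ embeds into the product of $L$ with the two-element chain.
\end{lemma}

\begin{proof}
The second statement follows from the preceding paragraph. If $\SL\subseteq\V$, then $L$ is a subinterval of $[\U,\V]$. Otherwise $\mathcal W\mapsto\mathcal W\vee\SL$ embeds $[\U,\V]$ into $L$. This map is onto, because $\mathcal W'=(\mathcal W'\wedge\V)\vee\SL$ for all $\mathcal W'\in L$.
\end{proof}

An identity holds in $\mathcal H$ if and only if it is trivial or both sides are non-linear. It holds in $\mathcal K$ if and only if it is balanced or each side has a letter of multiplicity at least $4$.

\begin{lemma}\label{linear}
If $\V$ is non-permutative and has infinite degree, then $\V$ satisfies no non-trivial identity with a linear side. In particular, $\mathcal H\subseteq\V$.
\end{lemma}

\begin{proof}
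Suppose that $\V$ satisfies a non-trivial identity $x_1\dots x_n=v$. Then $\ell(v)\le n$ and $v$ is not a rearrangement of $x_1\dots x_n$, so some $x_i$ is missing from $v$. Hence $\V$ satisfies $x_1\dots x_n=x_1\dots x_i^2\dots x_n$, a contradiction.
\end{proof}

Put $\mathcal P_k=\var\{x_1\dots x_kyzt_1\dots t_k=x_1\dots x_kzyt_1\dots t_k\}$.

\begin{lemma}[\cite{Perkins}; see also {\cite[Section~3]{Sh}}]
For each permutative variety $\V$ there is $k\ge1$ with $\V\subseteq\mathcal P_k$.\qed
\end{lemma}

Fix such a $k$. The \emph{ends} of a word longer than $2k$ are its prefix and its suffix of length $k$, and the rest is its \emph{middle}. Within $\mathcal P_k$ the middle may be rearranged at will. A letter is \emph{outer} in a word if it occurs in one of the ends. In a word of length at most $2k$ all letters count as outer.

Given a congruence $\theta$, call a word \emph{$\theta$-heavy} if its $\theta$-class contains words with letters of arbitrarily large multiplicity. Translations preserve this property. If $\V$ is permutative and $v$ is $\theta_\V$-heavy, then $u\preceq_\V v$ for every word $u$, since $v$ equals in $\V$ a word with a factor $x^{\ell(u)}$.

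\begin{lemma}\label{pump}
Let a congruence $\theta$ preserve content, and let $u\mathrel\theta f(u)$ for a translation $f$. Then $f$ renames $u$, or $u$ is $\theta$-heavy.
\end{lemma}

\begin{proof}
All the words $f^n(u)$ are $\theta$-related to $u$ and so have content $c(u)$. If $f$ does not rename $u$, it renames none of them. Their lengths then strictly increase.
\end{proof}

Whenever $\V\subseteq\mathcal P_k$ is periodic, we fix $T\ge 1$ such that $x^T=x^{2T}$ holds in $\V$, and we put $N=T+2k$. A word is \emph{saturated} if it has a letter $x$ of multiplicity at least $N$. Inserting $x^T$ into the middle of such a word does not change it modulo $\theta_\V$. Hence, for $\theta\supseteq\theta_\V$, a word is $\theta$-heavy if and only if it is $\theta$-related to a saturated word.

\begin{lemma}\label{saturated}
Let $\V\subseteq\mathcal P_k$ be periodic. There is a finite set $E$ of identities such that every identity $u=v$ between saturated words with $c(u)=c(v)$ is equivalent within $\V$ to a member of $E$.
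\end{lemma}

\begin{proof}
Let $\ell_x(u)\ge N$ and $\ell_y(v)\ge N$. Removing $T$th powers from the middles, we may assume that all multiplicities are less than $N+T$. Call a letter $z$ \emph{ordinary} if it differs from $x,y$ and is outer in neither $u$ nor $v$. Its \emph{type} is the pair $(\ell_z(u),\ell_z(v))$. Keep one ordinary letter of each type and delete the other ordinary letters. This gives an identity $u'=v'$ of bounded length, and up to renaming there are finitely many such identities.

To recover $u=v$ from $u'=v'$, replace each ordinary letter by the product of all letters of its type and rearrange the middles.

Conversely, assume $u=v$ and suppose that some letter was deleted. Write $w\langle e\rangle$ for $w$ with $e$ inserted into its middle. Let $e$ be $x^T$, $y^T$ or $x^Ty^T$. Substituting $e$ for all deleted letters gives $u'\langle e\rangle=v'\langle e\rangle$. As $u'$ absorbs $x^T$ and $v'$ absorbs $y^T$, we get
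$$u'=u'\langle x^T\rangle=v'\langle x^T\rangle=v'\langle x^Ty^T\rangle
=u'\langle x^Ty^T\rangle=u'\langle y^T\rangle=v'\langle y^T\rangle=v'.\qedhere$$
\end{proof}

The next lemma plays the part of the counting argument in \cite{Sh}.

\begin{lemma}\label{light}
Let $\SL\subseteq\U\subseteq\V\subseteq\mathcal P_k$, and let the pair $\U\subseteq\V$ have finite width $d$. Suppose that $\V$ is periodic or $\U$ is overcommutative. Then there is a number $M$ with the following property. If $\beta\in[\theta_\V,\theta_\U]$ and $Z$ is a $\beta$-class whose words are not $\beta$-heavy, then the congruences in $[\theta_\V,\beta]$ have at most $M$ distinct restrictions to $Z$.
\end{lemma}

\begin{proof}
Let $Y$ be the content of the words in $Z$, and let $G$ be the group of permutations of $Y$ that preserve $Z$. It acts on $\Omega=Z/\theta_\V$, and the restrictions to be counted correspond to $G$-invariant equivalences on $\Omega$.

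Suppose that $u,v\in Z$ and $v\mathrel{\theta_\V}f(u)$. Then $u\mathrel\beta f(u)$, so by Lemma~\ref{pump} the translation $f$ acts on $u$ as a permutation of $Y$. This permutation lies in $G$. Thus words from different orbits are incomparable under $\preceq_\V$, and there are at most $d$ orbits. Let the words $u_i$ represent them.

Partition $Y$ as follows. A letter that is outer in some $u_i$ forms a block by itself. Two other letters share a block if they have equal multiplicities in each $u_i$. The Young subgroup $Q$ of this partition fixes every $u_i$ modulo $\theta_\V$, so $Q\le G$. If $\V$ is periodic, the $u_i$ are not saturated. There are then at most $2kd+N^d$ blocks, and Lemma~\ref{young} applies.

Now let $\U$ be overcommutative. Each letter has the same multiplicity in all words of $Z$, and $G$ preserves multiplicities. Let $Y_0$ consist of the letters whose multiplicity differs from that of every outer letter of every $u_i$. The elements of $G$ that move only letters of $Y_0$ form a normal subgroup contained in $Q$, so they act trivially on $\Omega$. Hence $G$ acts on $\Omega$ through its restriction to $Y\setminus Y_0$. There $Q$ has at most $4kd$ blocks, and Lemma~\ref{young} applies again.
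\end{proof}

\section{Proof of Theorem~\ref{intervals}}\label{proof1}

The implications $a)\longrightarrow b)\longrightarrow c)$ and $f)\longrightarrow e)\longrightarrow a)$ follow from the facts recalled in Section~\ref{lat}. We prove $c)\longrightarrow d)$, then $d)\longrightarrow f)$ for overcommutative $\U$, and finally $d)\longrightarrow a)$ for periodic $\U$.

\smallskip

$c)\longrightarrow d)$. Assuming that $d)$ fails, we embed $\Pi_n$ into $[\theta_\V,\theta_\U]$ for each $n\ge2$.

\smallskip

\emph{Case} 1. The variety $\V$ is not permutative. Then it has infinite degree, and Lemma~\ref{linear} applies. Let $\U\subseteq\mathcal P_k$, and let $I$ be the set of words that are non-linear or longer than $n+2k$. It is closed under translations.

For a subgroup $G$ of the symmetric group $\mathbb S_n$, let $\theta_G$ consist of the following pairs:
\begin{itemize}
\item the trivial pairs;
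\item the pairs from $\theta_\U$ with both sides in $I$;
\item the pairs of linear words of length $n+2k$ that differ by a permutation from $G$ of the $n$ middle positions.
\end{itemize}
A translation either renames both sides of a pair of the last kind or maps both into $I$. Hence $\theta_G$ is a congruence, and it lies between $\theta_\V$ and $\theta_\U$. The map $G\mapsto\theta_G$ embeds the subgroup lattice $\Sub(\mathbb S_n)$. The Young subgroups form a copy of $\Pi_n$ in that lattice.

\smallskip

\emph{Case} 2. The variety $\V$ is permutative and the width is infinite. By Lemma~\ref{SL} we may assume that $\SL\subseteq\U$. Choose words $u_1,\dots,u_n$ that are equal in $\U$ and pairwise incomparable under $\preceq_\V$. None of them is $\theta_\V$-heavy. Let $O_i$ be the set of words equal in $\V$ to a renaming of $u_i$. These sets are disjoint; let $O$ be their union.

If $v\in O_i$ and $f(v)\in O_j$, then $u_i\preceq_\V u_j$, so $i=j$. Hence $gf(v)\mathrel{\theta_\V}v$ for a permutation $g$ of $X$, and $f$ renames $v$ by Lemma~\ref{pump}. Let $I$ be the set of words equal in $\V$ to some $f(v)$, where $v\in O$ and $f$ does not rename $v$. We have just seen that $I\cap O=\varnothing$. Clearly $I$ is closed under translations.

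For $\pi\in\Pi_n$, obtain $\theta_\pi$ by adding to $\theta_\V$ all pairs $(u,v)\in\theta_\U$ such that either $u,v\in I$, or $u\in O_i$, $v\in O_j$ and $i\mathrel\pi j$. This is an equivalence. In a pair of the last kind $c(u)=c(v)$, so a translation either renames both words or sends both into $I$. Thus $\theta_\pi$ is a congruence. A $\theta_\U$-class that meets some $O_i$ meets every $O_j$. By (E2), the map $\pi\mapsto\theta_\pi$ is a lattice embedding.

\smallskip

$d)\longrightarrow f)$ for overcommutative $\U$. Put $L=[\theta_\V,\theta_\U]$. For a $\theta_\U$-class $Z$, let $L_Z$ be the lattice of restrictions of members of $L$ to $Z$. No word is $\theta_\U$-heavy. By (E1) and Lemma~\ref{light}, $L$ is a subdirect product of the lattices $L_Z$, and these have bounded size.

Each $L_Z$ also embeds into $L$ (compare \cite{Volkov94}). Indeed, let the words of $Z$ have length $m$ and $r$ distinct letters. Let $J$ be the set of words that are longer than $m$, or have length $m$ and fewer than $r$ letters. Let $Z^*$ be the set of renamings of words of $Z$. Both sets are unions of $\theta_\U$-classes. For $\theta\in L$, let $\theta'$ agree with $\theta_\U$ on $J$, with $\theta$ on $Z^*$, and with $\theta_\V$ elsewhere. Translations preserve $J$, and they send a word of $Z^*$ into $J$ unless they rename it. So $\theta'\in L$, and $\theta|_Z\mapsto\theta'$ is the required embedding.

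Quasiidentities pass to sublattices and direct products. Hence $L$ has the same quasiidentities as the product of the finitely many pairwise non-isomorphic lattices $L_Z$.

\smallskip

$d)\longrightarrow a)$ for periodic $\U$. By Lemma~\ref{SL} we may assume that $\SL\subseteq\U$. Let $\U$ satisfy $x^t=x^{2t}$. The words $x^{it}y^{(2n+1-i)t}$, $1\le i\le n$, are equal in $\U$. They have the same length and content, and none is balanced with a renaming of another. If $\V$ were overcommutative, they would be pairwise incomparable under $\preceq_\V$, and the width would be infinite. So $\V$ is periodic.

Take $E$ from Lemma~\ref{saturated}. For each identity in $E$, its truth value is a meet-preserving map from $[\theta_\V,\theta_\U]$ to the two-element chain. By Lemma~\ref{chains}, it suffices to prove tameness of the class of subintervals $[\alpha,\beta]$ such that
\begin{equation}\label{agree}
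\text{$\alpha$ and $\beta$ contain the same pairs of saturated words.}
\end{equation}
For such an interval and a $\beta$-class $Z$, put $L_Z=\{\theta|_Z\mid\theta\in[\alpha,\beta]\}$. By (E1), it suffices to show that the class of all these lattices $L_Z$ is tame.

The set $Z/\theta_\V$ is finite. If $d$ is the width, Dilworth's theorem covers $Z$ by subsets $D_1,\dots,D_d$, each totally quasiordered by $\preceq_\V$. Let $f_i(\theta|_Z)$ be the set of $\theta$-heavy words in $D_i$. It is an up-set of $D_i$, so $f_i$ maps $L_Z$ into a chain.

The map $f_i$ preserves meets. Indeed, let $\rho,\sigma\in[\alpha,\beta]$, and let $u\mathrel\rho u'$ and $u\mathrel\sigma u''$ with $u',u''$ saturated. Then $u'\mathrel\beta u''$, so $u'\mathrel\alpha u''$ by \eqref{agree}. Therefore $(u,u')\in\rho\cap\sigma$.

Consider an interval of $L_Z$ on which all $f_i$ are constant. It consists of the restrictions of the congruences in some $[\mu,\nu]\subseteq[\alpha,\beta]$, and a word of $Z$ is $\mu$-heavy whenever it is $\nu$-heavy. Decompose this interval by (E1) along the $\nu$-classes $Z'\subseteq Z$.

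If $Z'$ consists of $\nu$-heavy words, each of its words is $\mu$-related to a saturated word. Then $Z'$ is a single $\mu$-class by \eqref{agree}, and the corresponding factor is trivial. Otherwise the factor has at most $M$ elements by Lemma~\ref{light}. So these intervals form a tame class, and Lemma~\ref{chains} completes the proof.\qed

\section{Proof of Theorem~\ref{whole}}\label{proof2}

As before, $a)\longrightarrow b)\longrightarrow c)$.

\smallskip

$c)\longrightarrow d)$. The variety $\mathcal H$ is non-permutative and has infinite degree, so it is finitely universal by Theorem~\ref{intervals}. For $\mathcal K$, fix $2n$ letters. For $0\le j\le n$, let $u_j$ be a word in which $j$ of these letters occur once, $j$ occur three times, and the others occur twice. All $u_j$ have the same content and the length $4n$. If $\mathcal K$ satisfies $u_j=f(u_i)$, this identity is balanced. Then $f$ renames $u_i$, and $i=j$. Thus the pair formed by the trivial variety and $\mathcal K$ has infinite width, and Theorem~\ref{intervals} applies again.

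\smallskip

$d)\longrightarrow a)$. If $\V$ has infinite degree, then it is permutative by Lemma~\ref{linear}. So the implication follows from Theorem~\ref{intervals} and the next two propositions.

\begin{proposition}
If $\V$ is permutative and $\mathcal K\nsubseteq\V$, then the pair formed by the trivial variety and $\V$ has finite width.
\end{proposition}

\begin{proof}
Neutrality of $\SL$ gives $\mathcal K\wedge(\V\vee\SL)=\mathcal K\wedge\V$. So we may assume that $\SL\subseteq\V\subseteq\mathcal P_k$. The variety $\V$ satisfies an unbalanced identity $u=v$ with $c(u)=c(v)$ in which all multiplicities in $u$ are at most $3$. In particular, $\V$ is periodic. We may assume that $\ell_x(v)>\ell_x(u)$ for some $x$, since otherwise we can interchange $u$ and $v$. Put $q=|c(u)|$.

Suppose that $qm$ letters each occur at least $j\ge3$ times in the middle of a word. Split them into $m$ groups of $q$ letters. For each group, rearrange the middle to display a renaming of $u$ in these letters, and replace it by the corresponding renaming of $v$. Afterwards $m$ letters occur at least $j+1$ times in the middle. By iteration, a word with $q^N$ non-outer letters of multiplicity at least $3$ is $\theta_\V$-heavy.

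Heavy words are comparable with all words, so consider a word that is not heavy. Delete from it all non-outer letters of multiplicity $1$ or $2$, and call the result its \emph{shape}. A shape has fewer than $q^N+2k$ letters, each of multiplicity less than $N$. So there are finitely many shapes up to renaming.

Two non-heavy words with the same content and, up to renaming, the same shape are comparable. Indeed, take the one with fewer deleted letters of multiplicity $2$ (either one in case of a tie). It is turned into the other by squaring some non-outer letters of multiplicity $1$, renaming, and rearranging the middle. Hence the width is finite.
\end{proof}

\begin{proposition}\label{power}
If $\V$ has completely regular power, then $\mathrm L(\V)$ satisfies a non-trivial identity.
\end{proposition}

\begin{proof}
We show that congruences permute on suitable intervals. The method adapts the proofs of modularity in \cite{Pastijn,PR}, and the operators $\theta^0,\theta^1$ below are modelled on those of Pol\'ak \cite{Polak}.

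Let $\V$ satisfy \eqref{crp}. By Lemma~\ref{SL}, it suffices to consider the lattice $L$ of content-preserving congruences that contain \eqref{crp}. Call a word \emph{long} if its length is at least $k$, and \emph{short} otherwise.

\smallskip

\emph{Step} 1: \emph{Green's relations.} Modulo $\theta\in L$, the long words form a union of groups of exponent dividing $p$. By Clifford's theorem \cite{Howie}, this is a semilattice of completely simple semigroups. Let $\delta$ be the natural map onto the semilattice.

For a long word $e$ and any word $w$ we have $\delta(ew)=\delta(e\cdot wew)\le\delta(e)$. Hence $\delta(ew)=\delta(ewe)$, and dually $\delta(we)=\delta(ewe)$. It follows that $w\mapsto\delta(ewe)$ is a homomorphism into a semilattice, so it depends only on $c(w)$. For long $u,v$ with $c(u)=c(v)$ we obtain $\delta(u)=\delta(uuu)=\delta(uvu)\le\delta(v)$. By symmetry, $u$ and $v$ lie in the same completely simple component.

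For such $u,v$ write $u\R_\theta v$ if they generate the same right ideal modulo $\theta$. This is equivalent to $u^pv\mathrel\theta v$. The equivalence $\R_\theta$ is stable under substitutions and under left multiplication. Moreover,
\begin{equation}\label{prefix}
uw\R_\theta u\quad\text{if $u$ is long and $c(w)\subseteq c(u)$,}
\end{equation}
because both words are $\R_\theta$-related to $uwu$. The relation $\mathrm L_\theta$ is defined dually.

\smallskip

\emph{Step} 2: \emph{derived congruences.} Put $u\mathrel{\theta^0}v$ if $c(u)=c(v)$ and $ut^k\R_\theta vt^k$ for a new letter $t$. This equivalence contains $\theta$ and is stable under substitutions and left multiplication. Substituting $wt^k$ for $t$ and using \eqref{prefix} shows that it is stable under right multiplication by $w$. So $\theta^0\in L$, and the map $\theta\mapsto\theta^0$ preserves meets.

If $(u,v)\in(\theta^0)^0$, then $(ut^k)^pvt^ks^k\R_\theta vt^ks^k$ for new letters $t,s$. Putting $s=t$ and using \eqref{prefix}, we get $u\mathrel{\theta^0}v$. Thus $(\theta^0)^0=\theta^0$. Define $\theta^1$ dually. Every iterate $\theta^\tau$, where $\tau$ is a finite sequence of zeros and ones, therefore occurs in one of the chains
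$$\theta\subseteq\theta^0\subseteq\theta^{01}\subseteq\theta^{010}\subseteq\cdots,\qquad
\theta\subseteq\theta^1\subseteq\theta^{10}\subseteq\theta^{101}\subseteq\cdots.$$

Call an identity \emph{small} if both sides have length at most $k(p+1)(2kp+2)$. Up to renaming there are finitely many small identities. Fix one of them and one of the two chains. The set of positions in the chain at which the identity holds is an up-set of the non-negative integers. It defines a meet-preserving map from $L$ into a chain.

Call $[\alpha,\beta]\subseteq L$ \emph{narrow} if all these maps are constant on it. This means that $\alpha^\tau$ and $\beta^\tau$ contain the same small identities for every $\tau$, including the empty sequence. If $[\alpha,\beta]$ is narrow, so are $[\alpha^0,\beta^0]$ and $[\alpha^1,\beta^1]$.

A lattice of pairwise permuting equivalences is modular. By Lemma~\ref{chains}, it is therefore enough to prove the following.

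\smallskip

$(*)$ If $\rho,\sigma$ lie in a narrow interval and $u\mathrel\rho w\mathrel\sigma v$, then $u\mathrel\sigma z\mathrel\rho v$ for some word $z$.

\smallskip

We use induction on $|c(u)|$, for all narrow intervals at once. Below, $\theta$ ranges over the narrow interval containing $\rho$ and $\sigma$.

\smallskip

\emph{Step} 3: \emph{reduction to long words.} The property $u\mathrel\theta u^{kp+1}$ is constant on $\theta$-classes. It does not depend on $\theta$, since it always holds for long $u$ and is a small identity for short $u$. If $u,w,v$ lack this property, they are short. Then $u=w$ is a small identity, so $u\mathrel\sigma w$, and we take $z\equiv v$. Otherwise we replace the three words by their $(kp+1)$th powers. So we may assume that $u,w,v$ are long.

\smallskip

\emph{Step} 4: \emph{there is a long word $z_1$ with $u\R_\sigma z_1\R_\rho v$.} If $|c(u)|=1$, take $z_1\equiv v$ and use \eqref{prefix}. Let $|c(u)|>1$. Call $\theta$ \emph{rigid} if $\theta$-related words always have the same order of first occurrences of letters.

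Suppose that $\theta$ is not rigid. We claim that long words $g,h$ with the same content and the same prefix $a$ of length $k$ are $\R_\theta$-related. Put $e\equiv a^p$. By \eqref{prefix}, $g\R_\theta ege$ and $h\R_\theta ehe$. The idempotents $(ege\cdot ehe)^p$ and $(ehe)^p$ are $\mathrm L_\theta$-related. If they were distinct modulo $\theta$, then together with $e$ they would form a two-element left zero semigroup with an identity adjoined. The identities of that semigroup preserve the order of first occurrences, which is a contradiction. So the two idempotents coincide, and $ege\R_\theta ehe$. The claim follows.

In particular, $\theta$ is non-rigid if and only if $t^kxy\R_\theta t^kyx$. This is a small identity, so rigidity does not depend on $\theta$.

\smallskip

\emph{Case} 1. The congruences are not rigid. Let $g,h$ be long words with the same content, and let $a,b$ be their prefixes of length $k$. Let $m$ be a product of the letters in $c(g)\setminus c(ab)$. By the claim, $g\R_\theta h$ is equivalent to $abm\R_\theta bam$. If $m$ is non-empty, the latter is equivalent to $abt\R_\theta bat$ for a new letter $t$. (Substitute $m$ for $t$ in one direction; in the other, identify the letters of $m$ and use \eqref{prefix}.) In either case we obtain a small identity. Hence $\mathrm R_\rho=\mathrm R_\sigma$, and $z_1\equiv v$ will do.

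\smallskip

\emph{Case} 2. The congruences are rigid. Then $\R_\theta$ also preserves the order of first occurrences. For a long word $g$, let $t$ be the letter whose first occurrence comes last, and let $\hat g$ be the prefix before that occurrence. Put $g^*\equiv\hat gt^k$. Substituting $t^k$ for $t$ and using \eqref{prefix}, we see that $g\R_\theta h$ implies $g^*\R_\theta h^*$, that is, $\hat g\mathrel{\theta^0}\hat h$. Consequently the property $g\R_\theta g^*$ is constant on $\R_\theta$-classes. Call $g$ \emph{plain} if it has this property.

If $\hat gt$ is long, then $g$ is plain by \eqref{prefix}. Otherwise $g$ is $\R_\theta$-related to its prefix of length $k$, and its plainness is expressed by a small identity. Thus plainness does not depend on $\theta$. For the same reason, $\R_\rho$ and $\R_\sigma$ agree on non-plain words. So if $u,w,v$ are not plain, we take $z_1\equiv v$.

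If they are plain, then $\hat u\mathrel{\rho^0}\hat w\mathrel{\sigma^0}\hat v$. The induction hypothesis gives a word $y$ with $\hat u\mathrel{\sigma^0}y\mathrel{\rho^0}\hat v$. Take $z_1\equiv yt^k$.

\smallskip

\emph{Step} 5: \emph{conclusion.} Dually, there is a long word $z_2$ that is $\mathrm L_\sigma$-related to $u$ and $\mathrm L_\rho$-related to $v$. Put
$$e\equiv(z_1z_2)^p,\qquad z\equiv(eue)(ewe)^{2p-1}(eve).$$
Modulo $\sigma$, the word $e$ is the identity of the maximal subgroup containing $u$. This subgroup also contains $ewe=eve$. Hence $z\mathrel\sigma u$. Symmetrically $z\mathrel\rho v$, which proves $(*)$.
\end{proof}

This completes the proof of Theorem~\ref{whole}.\qed

\section{Proof of Theorem~\ref{example}}\label{proof3}

The identity defining $\mathcal B$ fails in both $\mathcal H$ and $\mathcal K$. It remains to embed $\Pi_n$ into the lattice of congruences containing $\theta_{\mathcal B}$.

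\smallskip

\emph{Step} 1: \emph{two congruences.} Let $r(w)$ be the word obtained from $w$ by keeping only the last occurrence of each letter. Note that $r(uv)=r(r(u)r(v))$ and $r(\varphi(w))=r(\varphi(r(w)))$. For $t\in c(w)$, let $w[t]$ be the prefix of $w$ before the first occurrence of $t$.

Write a word of length greater than $4$ as $u\equiv t_1t_2t_3t_4u'$, with letters $t_i$. Its \emph{record} consists of the prefix $t_1t_2t_3t_4$, the word $r(u')$, and the \emph{entries} $r(u'[t])$ for all $t\in c(u')$. If $t_4\in c(u')$, the entry for $t_4$ is denoted by $p(u)$. A word of length at most $4$ is its own record.

Put $u\mathrel\theta v$ if $u$ and $v$ have the same record. Put $u\mathrel\gamma v$ if their records coincide, except that $p(u)$ and $p(v)$ need only have the same content.

Let $Z$ be a $\gamma$-class of words $u\equiv t_1t_2t_3t_4u'$. Call a translation $f\colon w\mapsto a\varphi(w)b$ \emph{faithful on} $Z$ if
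\begin{itemize}
\item $a$ is empty and $\varphi(t_1),\varphi(t_2),\varphi(t_3)$ are letters;
\item $t_4\in c(u')$, and $\varphi(t_4)\equiv ts$ for a letter $t$ not occurring in $s\varphi(u'[t_4])$.
\end{itemize}
Here $s$ may be empty. We claim that $f(Z)$ lies in one $\theta$-class if $f$ is not faithful. We also claim that for faithful $f$ it lies in one $\gamma$-class, and
\begin{equation}\label{payload}
p(f(u))\equiv r\bigl(s\varphi(p(u))\bigr).
\end{equation}

Indeed, removing the first four letters of $f(u)$ leaves $d\varphi(u')b$, where $d$ depends only on $Z$ and $f$. The prefix of this word before the first occurrence of a letter $z$ has one of three forms:
\begin{itemize}
\item a prefix of $d$;
\item $d\varphi(u'[y])$ followed by a prefix of $\varphi(y)$, where $y$ is the first letter of $u'$ whose image contains $z$;
\item $d\varphi(u')$ followed by a prefix of $b$.
\end{itemize}
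The form and the letter $y$ do not depend on $u\in Z$, because the contents of the entries determine the order of first occurrences in $u'$. So the record of $u$ determines that of $f(u)$, and $p(u)$ is involved only when $y=t_4$.

If $y=t_4$, then $z$ occurs in $\varphi(t_4)$ but not in $d\varphi(u'[t_4])$. The word $d$ contains all of $\varphi(t_4)$ unless $\ell(a\varphi(t_1t_2t_3))=3$, in which case $d\equiv s$. Therefore $f$ is faithful and $z=t$. Both claims follow.

Thus $\theta\subseteq\gamma$ are congruences, and clearly $\theta_{\mathcal B}\subseteq\theta$. It is immediate from the definition that a composition of faithful translations is faithful.

\smallskip

\emph{Step} 2: \emph{a rigid class.} Put $m=n+3$, $Y_j=\{y_1,\dots,y_j\}$ and $A\equiv y_m\dots y_2y_1$. Obtain $B$ from $A$ by interchanging $y_j$ and $y_{j+1}$ for all odd $j<m$. Obtain $C$ by doing so for all even $j<m$, and $P_i$ by doing so only for $j=i$. With four new distinct letters $t_1,\dots,t_4$, put
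$$w_i\equiv t_1t_2t_3t_4\,AP_i\,t_4\,A\,t_1\,B\,t_2\,C\,t_3\qquad(1\le i\le n).$$
The entries for $t_1,t_2,t_3$ are $t_4A$, $t_4t_1B$ and $t_4t_1t_2C$. The words $w_i$ lie in one $\gamma$-class $Z_0$, and $p(w_i)\equiv P_i$. We prove:
\begin{equation}\label{rigid}
\text{if $f$ is faithful on $Z_0$ and $f(Z_0)\subseteq Z_0$, then $f(w_i)\mathrel\theta w_i$.}
\end{equation}

Here $\varphi$ fixes $t_1,t_2,t_3$, we have $\varphi(t_4)\equiv t_4s$, and $c(s\varphi(A))=Y_m$ by \eqref{payload}. Comparing the entries for $t_2$, $t_3$ and then $t_1$, we get
$$r(\varphi(B))\equiv B,\qquad r(\varphi(C))\equiv C,\qquad r(\varphi(A))\equiv A.$$
In particular, the content of $\varphi(y_j\dots y_1)$ is $Y_{h(j)}$ for a non-decreasing function $h$ with $h(0)=0$ and $h(1)\ge1$. Put $D_j\equiv B$ for even $j$ and $D_j\equiv C$ for odd $j$. A non-empty set $Y_l$ is the content of a suffix of $D_j$ exactly when $l-j$ is even or $l=m$. Applying this first to $Y_j$ and then to $Y_{h(j)}$, we see that $h(j)-j$ is even or $h(j)=m$.

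We show by induction that $h(j)=j$ for $j\le m-2$. Suppose that $h(j-1)=j-1$ and $h(j)\ne j$. Then $h(j)\ge j+2$. So $y_{j+1}$ and $y_{j+2}$ occur in $\varphi(y_j)$ but not in the image of any letter of $Y_{j-1}$. In both $A$ and $D_j$, only letters of $Y_{j-1}$ follow $y_j$. Hence the last occurrences of $y_{j+1}$ and $y_{j+2}$ in $\varphi(A)$ and in $\varphi(D_j)$ lie within the factor $\varphi(y_j)$, and they come in the same order. But these two letters are ordered differently in $A$ and $D_j$, a contradiction.

Now let $i\le n$, so that $h(i-1)=i-1$ and $h(i+1)=i+1$. Then all letters other than $y_i,y_{i+1}$ occupy the same places in $r(\varphi(P_i))$ as in $r(\varphi(A))$. Both $P_i$ and $D_{i+1}$ end with $y_iy_{i+1}$ followed by an arrangement of $Y_{i-1}$. So $y_i$ precedes $y_{i+1}$ in $r(\varphi(P_i))$, as it does in $r(\varphi(D_{i+1}))\equiv D_{i+1}$. Thus $r(\varphi(P_i))\equiv P_i$, and \eqref{payload} gives \eqref{rigid}.

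\smallskip

\emph{Step} 3: \emph{the embedding.} Call a $\gamma$-class $Z$ \emph{reachable} if some faithful translation maps $Z_0$ into $Z$. Call it \emph{reversible} if, in addition, some faithful translation maps $Z$ into $Z_0$. The class $Z_0$ itself is reversible.

For reversible $Z$, let $Z^i$ be the union of the $\theta$-classes of the words $f(w_i)$, over all faithful $f$ mapping $Z_0$ into $Z$. These sets are non-empty. They are disjoint, since by \eqref{rigid} a faithful translation from $Z$ into $Z_0$ maps $Z^i$ into the $\theta$-class of $w_i$.

For $\pi\in\Pi_n$, obtain $\theta_\pi$ from $\theta$ by adding
\begin{itemize}
\item all pairs within each reachable class that is not reversible;
\item all pairs in $Z^i\times Z^j$, where $Z$ is reversible and $i\mathrel\pi j$.
\end{itemize}
This is an equivalence. Let a translation $f$ map a reachable class $Z$ into a $\gamma$-class $Z_1$. If $f$ is not faithful, then $f(Z)$ lies in one $\theta$-class. If $f$ is faithful, then $Z_1$ is reachable. In that case either $Z_1$ is a single $\theta_\pi$-class, or both $Z_1$ and $Z$ are reversible and $f(Z^i)\subseteq Z_1^i$ for all $i$. Hence $\theta_\pi$ is a congruence containing $\theta_{\mathcal B}$. By (E2), the map $\pi\mapsto\theta_\pi$ is a lattice embedding. This completes the proof of Theorem~\ref{example}.\qed

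\begin{remark}
The equivalence of $a)$ and $e)$ in Theorem~\ref{intervals} fails for general intervals of overcommutative varieties. Consider the words $v_n\equiv xy_1\dots y_nxy_n\dots y_1$, $n\ge2$, of a kind used in \cite{Perkins}. No factor of length $2$ is repeated in $v_n$, and no proper factor contains each of its letters twice. So $f(v_m)$ is a renaming of $v_n$ only if $m=n$ and $f$ renames $v_m$.

Let $I$ be the set of words $f(v_n)$ where $f$ does not rename $v_n$. Let $G_n$ be an elementary abelian $2$-group of rank $\lfloor n/2\rfloor$ permuting $y_1,\dots,y_n$. For any subgroups $H_n\le G_n$, a congruence is formed by the trivial identities, the balanced identities with both sides in $I$, and the renamings of $v_n=g(v_n)$ for $g\in H_n$. These congruences form an interval isomorphic to $\prod_n\Sub(G_n)$. This interval is modular. It contains simple lattices of unbounded size, so by J\'onsson's Lemma it lies in no variety generated by a finite lattice.
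\end{remark}

\begin{remark}
Theorem~\ref{whole} leaves out only the non-permutative varieties of finite degree that do not have completely regular power. Theorem~\ref{example} shows that condition $d)$ is not sufficient among them. We do not know a description for this class, nor whether conditions $a)$ and $c)$ remain equivalent in it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BG} A.\,I.~Budkin and V.\,A.~Gorbunov, \emph{On the theory of quasivarieties of algebraic systems}, Algebra i Logika \textbf{14} (1975), 123--142.

\bibitem{BN} S.~Burris and E.~Nelson, \emph{Embedding the dual of $\Pi_m$ in the lattice of equational classes of commutative semigroups}, Proc. Amer. Math. Soc. \textbf{30} (1971), 37--39.

\bibitem{EV} T.\,A.~Ershova and M.\,V.~Volkov, \emph{The lattice of varieties of semigroups with completely regular square. II}, arXiv:2609.34588.

\bibitem{Gratzer} G.~Gr\"atzer, \emph{General Lattice Theory}, 2nd ed., Birkh\"auser, 1998.

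\bibitem{GLV} S.\,V.~Gusev, E.\,W.\,H.~Lee and B.\,M.~Vernikov, \emph{The lattice of varieties of monoids}, Japan. J. Math. \textbf{17} (2022), 117--183; arXiv:2011.03679.

\bibitem{Howie} J.\,M.~Howie, \emph{Fundamentals of Semigroup Theory}, Clarendon Press, 1995.

\bibitem{Jonsson} B.~J\'onsson, \emph{Algebras whose congruence lattices are distributive}, Math. Scand. \textbf{21} (1967), 110--121.

\bibitem{Pastijn} F.~Pastijn, \emph{Commuting fully invariant congruences on free completely regular semigroups}, Trans. Amer. Math. Soc. \textbf{323} (1991), 79--92.

\bibitem{Perkins} P.~Perkins, \emph{Bases for equational theories of semigroups}, J. Algebra \textbf{11} (1969), 298--314.

\bibitem{PR} M.~Petrich and N.\,R.~Reilly, \emph{The modularity of the lattice of varieties of completely regular semigroups and related representations}, Glasgow Math. J. \textbf{32} (1990), 137--152.

\bibitem{Polak} L.~Pol\'ak, \emph{On varieties of completely regular semigroups. I}, Semigroup Forum \textbf{32} (1985), 97--123.

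\bibitem{PT} P.~Pudl\'ak and J.~T\r{u}ma, \emph{Every finite lattice can be embedded in a finite partition lattice}, Algebra Universalis \textbf{10} (1980), 74--95.

\bibitem{SS} M.\,V.~Sapir and E.\,V.~Sukhanov, \emph{On varieties of periodic semigroups}, Izv. Vyssh. Uchebn. Zaved. Mat. (1981), no.~4, 48--55.

\bibitem{Sh} V.\,Yu.~Shaprynski\v{\i}, \emph{Identities and quasiidentities in the lattice of overcommutative semigroup varieties}, arXiv:1112.1609.

\bibitem{SVV} L.\,N.~Shevrin, B.\,M.~Vernikov and M.\,V.~Volkov, \emph{Lattices of semigroup varieties}, Russian Math. (Iz. VUZ) \textbf{53} (2009), no.~3, 1--28.

\bibitem{Volkov89} M.\,V.~Volkov, \emph{Semigroup varieties with modular subvariety lattices}, Izv. Vyssh. Uchebn. Zaved. Mat. (1989), no.~6, 51--60.

\bibitem{Volkov94} M.\,V.~Volkov, \emph{Young diagrams and the structure of the lattice of overcommutative semigroup varieties}, in: Transformation Semigroups, University of Essex, Colchester, 1994, 99--110.

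\bibitem{Volkov05} M.\,V.~Volkov, \emph{Modular elements of the lattice of semigroup varieties}, Contrib. General Algebra \textbf{16} (2005), 275--288.

\bibitem{VE} M.\,V.~Volkov and T.\,A.~Ershova, \emph{The lattice of varieties of semigroups with completely regular square}, in: Monash Conference on Semigroup Theory, World Scientific, 1991, 306--322.

\end{thebibliography}

\end{document}
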